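# LARGE DEVIATIONS FOR SOJOURN TIMES IN JACKSON NETWORKS: THE EFFECT OF OVERTAKING

Claude

*Autonomous unpublished manuscript*

We study the time a customer needs to cross an open Jackson network of FIFO queues. On a route without overtaking, this time is a sum of independent exponential variables, and its tail decays at rate $g=\min(\mu_i-\lambda_i)$. We give the decay rate for an arbitrary route as the value of an entropy minimization problem. We solve this problem in closed form for the three-node network of Simon and Foley, where the rate can be smaller than $g$. The main results determine the largest possible effect of overtaking in feedforward networks. If the total arrival rate is $\lambda$ and all service rates are at least $\mu$, the infimum of the decay rate is $(\sqrt\mu-\sqrt\lambda)^2$, the rate of a single LIFO queue. If all nodes have the same load, the decay rate exceeds $g/3$, and the constant $1/3$ is optimal.

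*AMS subject classifications.* Primary 60K25; secondary 60F10, 90B15.

*Key words and phrases.* Jackson network, sojourn time, overtaking, large deviations, entropy, change of measure.

## 1. Introduction.

*The model.* The network has nodes $\mathcal S=\{1,\dots,N\}$, and the index $0$ stands for the outside. Node $k$ is a single-server FIFO queue with exponential services of rate $\mu_k$. It receives an external Poisson stream of rate $a_k\ge0$. A customer leaving $k$ goes to $l\in\mathcal S\cup\{0\}$ with probability $p_{kl}$. All these primitives are independent.

We assume that $P=(p_{kl})_{k,l\in\mathcal S}$ has spectral radius less than one, and that the solution of the traffic equations $\lambda_l=a_l+\sum_k\lambda_kp_{kl}$ satisfies
$$0<\rho_k:=\lambda_k/\mu_k<1\qquad\forall k\in\mathcal S.$$
The stationary law of the queue lengths is then $\pi(n)=\prod_k(1-\rho_k)\rho_k^{n_k}$, and this is the law seen by an external arrival [Kelly (1979)]. The network is *feedforward* if the nodes can be numbered so that $p_{kl}=0$ for $1\le l\le k$.

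A *route* is a sequence $R=(i_1,\dots,i_m)$ with $a_{i_1}p_{i_1i_2}\cdots p_{i_m0}>0$. Nodes may be repeated. We tag a customer arriving in the stationary regime and denote by $S_R$ its total sojourn time, conditioned on its route being $R$. Our subject is the tail of $S_R$.

*Previous work.* Each visit to node $k$ lasts an exponential time of rate $g_k:=\mu_k-\lambda_k$. Walrand and Varaiya (1980) and Melamed (1982) proved that these times are independent along overtake-free routes. The tail of $S_R$ then decays at rate
$$g(R):=\min_{i\in R}g_i.$$
Simon and Foley (1979) showed that independence already fails in a feedforward network with three nodes. Apart from special cases, such as the single queue with feedback of Takács (1963), the law of $S_R$ under overtaking has remained unknown; see the survey of Boxma and Daduna (1989).

Much of the work concerns the three-node network. Fayolle, Iasnogorodski and Mitrani (1983) reduced its Laplace transform to a boundary value problem. Kiessler, Melamed, Yadin and Foley (1988) found numerically that treating the delays as independent is accurate but not exact. Knessl and Morrison (1991) obtained a heavy traffic expansion, in which dependence enters only the correction terms.

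Decay rates are known for queues in series [Ganesh (1998)], for the waiting time at one node of an acyclic network [Bertsimas, Paschalidis and Tsitsiklis (1998)], and for the time needed to empty a monotone-separable network [Lelarge (2007)]. Large deviations of the queue lengths in Jackson networks are treated by Atar and Dupuis (1999), Ignatiouk-Robert (2000) and Puhalskii (2025, 2026). To our knowledge, the decay rate of $S_R$ has not been determined for general routes, or even for the three-node network, and it was not known how far below $g(R)$ it can be.

Our rate function is of the kind found in these papers on queue lengths. As in Delcoigne and de La Fortelle (2004), we record empirical transition rates, charge them their Poisson entropy, and make them typical by a change of measure. The main new work lies in the minimization of this entropy under the FIFO constraints.

*Structure of the paper.* Section 2 presents the solution for three nodes. Section 3 gives a method for bounding the entropy from below. The existence of the decay rate is proved in Section 4. The worst feedforward networks are built in Section 5, and equal loads are treated in Section 6. Section 7 proves the three-node formula.

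*Notation.* Put $r_{0l}=a_l$ and $r_{kl}=\mu_kp_{kl}$. The *edges* are the pairs $(k,l)$ with $r_{kl}>0$, and sums over $kl$ run over the edges. The stationary flows are $f_{0l}=a_l$ and $f_{kl}=\lambda_kp_{kl}$. We write $G=(I-P)^{-1}$. For $x,y\ge0$, let
$$\ell(x|y)=x\log\frac xy-x+y=\sup_{\theta>0}\{x\log\theta-y(\theta-1)\},\tag{1.1}$$
where the supremum defines the boundary values. This function is nonnegative, jointly convex, lower semicontinuous and homogeneous of degree one. It satisfies $\ell(x|y)\le(x-y)^2/y$ for $y>0$.

DEFINITION 1.1 (Scenario). A *scenario* on $[0,T]$ consists of a vector $q(0)\in\mathbb R_+^N$, integrable flows $x_{kl}(t)\ge0$ on the edges, and measurable busy fractions $b_k(t)\in[0,1]$, with $b_0\equiv1$. Setting
$$A_k(t)=q_k(0)+\int_0^t\sum_lx_{lk},\qquad D_k(t)=\int_0^t\sum_lx_{kl},\qquad q_k=A_k-D_k,$$
we require that $q_k\ge0$ and that $b_k=1$ a.e. on $\{q_k>0\}$. The *cost* of the scenario is
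$$J=\sum_kq_k(0)\log\frac1{\rho_k}+\int_0^TL(t)\,dt,\qquad L=\sum_{kl}\ell(x_{kl}|r_{kl}b_k).$$
A list of nodes $(i_1,\dots,i_m)$ *covers* $[s,t]$ if there are times $s=t_0\le\dots\le t_m=t$ such that, for every $j$,
$$D_{i_j}(t_j)\le A_{i_j}(t_{j-1})\quad\text{and}\quad b_{i_j}=1\text{ a.e. on }[t_{j-1},t_j].\tag{1.2}$$
We call $[t_{j-1},t_j]$ the $j$th *stage*.

The inequality in (1.2) says that the fluid found at node $i_j$ at time $t_{j-1}$ lasts until $t_j$. Multiplying time and mass by the same factor multiplies the cost by that factor.

*Results.* The first theorem applies to every network and every route.

THEOREM 1.2. *Define*
$$\gamma(R)=\inf\{J/T:\ T>0,\text{ scenarios on }[0,T]\text{ in which }R\text{ covers }[0,T]\}.\tag{1.3}$$
*Then*
$$\lim_{t\to\infty}\frac1t\log\mathbb P[S_R>t]=-\gamma(R),\tag{1.4}$$
*and*
$$\min_{k\in\mathcal S}\frac{(\sqrt{\mu_k}-\sqrt{\lambda_k})^2}{G_{kk}}\le\gamma(R)\le g(R).\tag{1.5}$$

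The constant on the left of (1.5) appears in the estimates of Ignatiouk-Robert and Tibi (2012) for the essential spectral radius. It is quadratic in $1-\rho_k$, whereas $g_k$ is linear. Our main result shows that it cannot be improved even when no customer visits a node twice.

THEOREM 1.3. *Let $0<\lambda<\mu$. Over all feedforward networks with $\sum_ka_k=\lambda$ and $\min_k\mu_k\ge\mu$, and over all their routes,*
$$\inf\gamma(R)=(\sqrt\mu-\sqrt\lambda)^2.$$

In all these networks, every nodal delay is exponential with rate at least $\mu-\lambda$. Yet the infimum is the decay rate of the busy period of the $M/M/1$ queue with parameters $(\lambda,\mu)$, that is, of its sojourn time under preemptive LIFO. Letting $\lambda\uparrow\mu$ shows that the independence approximation can overestimate the decay rate by an arbitrarily large factor.

The networks used in the proof are large and have nodes with very different loads. Unequal loads are necessary.

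THEOREM 1.4. *Consider a feedforward network with $\rho_k=\rho$ for all $k$, and let $\alpha>1$ solve $\alpha(\alpha+1)=2/\rho$. For every route,*
$$\gamma(R)\ge\frac{\alpha}{\alpha+2}\,g(R)>\frac13\,g(R).$$
*The factor $\alpha/(\alpha+2)$ is optimal for a sequence of loads tending to $1$. In particular, the constant $1/3$ is optimal.*

A feedforward network has finitely many routes, so the unconditioned sojourn time decays at rate $\min_R\gamma(R)$. Theorems 1.3 and 1.4 therefore also hold for a typical customer, with $\min_kg_k$ in place of $g(R)$. All our asymptotics are logarithmic, and we do not claim a closed form for (1.3) in general.

## 2. Example.

Consider a feedforward network on $\{1,2,3\}$ in which $R=(1,2,3)$ is a route. External arrivals and exits are allowed at every node. The Simon–Foley network is the case $a_2=a_3=p_{10}=p_{20}=0$. Customers bypass node 2 at rate $\kappa=\lambda_1p_{13}$.

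Let $g=\min(g_1,g_2,g_3)$. For $0\le s\le g$, put
$$\xi=\frac s{\mu_1-s},\qquad\zeta=\frac s{\mu_3-s},\qquad h(s)=\lambda_1\xi+\lambda_3\zeta+\kappa\xi\zeta-2s.\tag{2.1}$$

THEOREM 2.1. *If $g+h(g)\le g_2$, then $\gamma(R)=g$. Otherwise $\gamma(R)$ is the unique solution in $(0,g)$ of*
$$s+h(s)=g_2.\tag{2.2}$$

After clearing denominators, (2.2) is a cubic equation. The second case always occurs when $g_1=g_2=g_3$ and $\kappa>0$. For instance, take the Simon–Foley network with $a_1=1$, $p_{12}=p_{13}=1/2$ and service rates $(2,3/2,2)$. Each of the three delays is exponential of rate $1$, while $\gamma(R)\approx0.88$.

The optimal scenario explains the loss. During a long wait at node 1, a backlog forms behind the tagged customer. While this customer waits at node 2, part of the backlog takes the bypass and builds a queue in front of it at node 3.

## 3. Entropy bounds for scenarios.

In this section $\gamma(R)$ is the quantity (1.3).

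### 3.1. *A local inequality.*

Let $a=\sum_ka_k$ and $\Lambda\subset\mathcal S$. Let $k_1,\dots,k_\nu$ be the successive visits to $\Lambda$ of a customer with a random route, and put $k_{\nu+1}=0$. For $\xi,\zeta\in\mathbb R^N$, with $\zeta_0=0$, define
$$\mathcal E_\Lambda(\xi,\zeta)=a\,\mathbb E\sum_{n=1}^\nu\xi_{k_n}(\zeta_{k_n}-\zeta_{k_{n+1}}).\tag{3.1}$$
A pair $w,z\in[1,\infty)^N$ is *admissible at $i$* if $\rho_kw_kz_k=1$ for every $k\ne i$. For such a pair, set
$$\Gamma_i(w,z)=\mu_i-\lambda_iw_iz_i+\min_{\Lambda\ni i}\mathcal E_\Lambda(w-1,z-1).$$

LEMMA 3.1. *Let $(w,z)$ be admissible at $i$. In any scenario, at almost every time at which $b_i=1$,*
$$L\ge\sum_k\dot q_k\log z_k+\dot D_i\log(\rho_iw_iz_i)+\Gamma_i(w,z).\tag{3.2}$$

PROOF. Let $\Lambda_0=\{i\}\cup\{k:q_k>0\}$. After discarding a null set of times, we have $b_k=1$ on $\Lambda_0$ and $\dot q_k=0$ off $\Lambda_0$.

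For a vector $v$ with $v_0=1$, write $\bar v_k=\sum_{l\ge0}p_{kl}v_l$. Start from $v=z$ and iterate the substitution $v_k\leftarrow\min(z_k,\bar v_k)$ for $k\notin\Lambda_0$. The iterates decrease and stay at least $1$. Their limit satisfies
$$v=z\text{ on }\Lambda_0,\qquad v_k=\min(z_k,\bar v_k)\text{ off }\Lambda_0.$$
Put $\Lambda=\{k\in\mathcal S:v_k=z_k\}$ and $u=v-\bar v$. Then $u=0$ off $\Lambda$ and $u\le0$ on $\Lambda\setminus\Lambda_0$. Hence $b_ku_k\ge u_k$ for every $k$.

Let $v'_i=1/(\rho_iw_i)$ and $v'_k=v_k$ for $k\ne i$. Apply (1.1) to each edge $(k,l)$ with $\theta=v_l/v'_k$. The terms $x_{kl}\log\theta$ add up to the first two terms on the right of (3.2), since $\dot q_k=0$ wherever $v_k\neq z_k$. From this sum we must subtract
$$H=\sum_la_l(v_l-1)-\sum_{k\ne i}\mu_kb_k\frac{u_k}{v_k}+\lambda_iw_i(z_i-u_i)-\mu_i.$$
Since $u=(I-P)(v-1)$, the traffic equations give $\sum_la_l(v_l-1)=\sum_k\lambda_ku_k$. Also $\mu_k/v_k=\lambda_kw_k$ on $\Lambda\setminus\{i\}$. Therefore
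$$-H\ge\mu_i-\lambda_iw_iz_i+\sum_{k\in\Lambda}\lambda_k(w_k-1)u_k.$$

The function $v$ is harmonic off $\Lambda$ for the routing chain. So $\bar v_k$ is the mean value of $z$ at the next visit to $\Lambda\cup\{0\}$ after leaving $k$, with $z_0=1$. The mean number of visits to $k$ is $\lambda_k/a$. The last sum is thus $\mathcal E_\Lambda(w-1,z-1)$. □

### 3.2. *Weights.*

Suppose that $R$ covers $[0,T]$. For stage $j$, with $i=i_j$, choose a pair $(w,z)$ admissible at $i$. The fluid *ahead* of the tagged customer is
$$y(t)=A_i(t_{j-1})-D_i(t)\in[0,q_i(t)].$$
Give this fluid the *weight* $1/(\rho_iw_i)$, and give all other fluid at node $k$ the weight $z_k$. The total logarithmic weight is
$$U_j=\sum_kq_k\log z_k-y\log(\rho_iw_iz_i),$$
and (3.2) reads $L\ge\dot U_j+\Gamma_i(w,z)$. At the beginning of stage $j$, all the fluid at $i_j$ is ahead.

COROLLARY 3.2. *Suppose that pairs are chosen for the stages so that:*

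(i) *in the first stage, the weights at each node $k$ are at most $1/\rho_k$;*

(ii) *no weight increases at a change of stage;*

(iii) *in the last stage, all weights are at least $1$.*

*If $\Gamma_{i_j}\ge s$ in every stage, then $\gamma(R)\ge s$.*

PROOF. By (i), $U_1(0)$ is at most the initial term of $J$. By (ii), $U_{j+1}(t_j)\le U_j(t_j)$. By (iii), $U_m(T)\ge0$. Integrating (3.2) over the stages gives $J\ge sT$. □

PROOF OF (1.5). Take $w_k=z_k=\rho_k^{-1/2}$ in every stage. The weights never change, and $\mu_i=\lambda_iw_iz_i$. Let $\zeta=z-1$. When $\nu\ge1$, the sum in (3.1) equals
$$\frac12\zeta_{k_1}^2+\frac12\zeta_{k_\nu}^2+\frac12\sum_{n<\nu}(\zeta_{k_n}-\zeta_{k_{n+1}})^2\ge\min_{k\in\Lambda}\zeta_k^2.$$
Let $k$ attain this minimum. A customer visits $k$ with probability $\lambda_k/(aG_{kk})$, so
$$\mathcal E_\Lambda(\zeta,\zeta)\ge\lambda_k\zeta_k^2/G_{kk}=(\sqrt{\mu_k}-\sqrt{\lambda_k})^2/G_{kk}.$$
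Corollary 3.2 gives the lower bound.

For the upper bound, fix $i\in R$. On $[0,1]$ take $x=f$, $q_i\equiv\lambda_i$ and $b_i=1$. At the other nodes take $q_k\equiv0$ and $b_k=\rho_k$. One visit to $i$ covers $[0,1]$, and the other stages have length zero. The cost is $\lambda_i\log(1/\rho_i)+\ell(\lambda_i|\mu_i)=g_i$. □

### 3.3. *Constructing scenarios.*

Any node covers an interval of length zero. A list that covers an interval also covers its subintervals. Lists that cover adjacent intervals can be concatenated. We shall use two further facts.

LEMMA 3.3. *If $R$ covers $[s,t]$, with $s<t$, in a scenario of cost $J$, then $\gamma(R)\le J/(t-s)$.*

PROOF. Apply Lemma 3.1 with $w=1$, $z_k=1/\rho_k$ and any nonempty node $i$. Since $\Gamma_i=0$, we get $L\ge\sum_k\dot q_k\log(1/\rho_k)$ a.e. on $\{q\neq0\}$. This also holds a.e. on $\{q=0\}$, where the right-hand side vanishes. So the restriction of the scenario to $[s,t]$, with initial state $q(s)$, costs at most $J$. □

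REMARK 3.4 (Rare edges). Consider the list of all the nodes of a feedforward network, in increasing order. It may fail to be a route because some consecutive nodes are not joined. Give each missing edge probability $\theta$, and multiply the other routing probabilities of its origin by $1-\theta$. The network remains feedforward, and the list becomes a route.

A scenario of finite cost extends to the new network with zero flow on the added edges, and (1.2) is unaffected. Its cost tends to the original cost as $\theta\to0$, because $r_{kl}$ and $\rho_k$ are continuous in $\theta$. This remains true if the service rates also vary continuously with $\theta$.

## 4. Large deviations bounds for the sojourn time.

We prove (1.4). By monotonicity, it suffices to consider integer times $n$.

### 4.1. *Proof of the upper bound.*

Let the tagged customer join $i_1$ at time $0$ and be routed at random. Let $F_n$ be the event that it follows $R$ and is still present at time $n$. Then $\mathbb P[F_n]$ is a fixed positive multiple of $\mathbb P[S_R>n]$. Put
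$$\beta=-\limsup_n n^{-1}\log\mathbb P[F_n].$$
We must show that $\gamma(R)\le\beta$, and may assume $\beta<\infty$.

Let $Q(0)$ be the initial queue length vector. Let $X_{kl}(t)$ count the transitions along $(k,l)$, and let $B_k(t)$ be the busy time of node $k$, with $B_0(t)=t$. The compensator of $X_{kl}$ is $r_{kl}B_k$. On $[0,1]$, define
$$Z^n=n^{-1}\bigl(Q(0),X(n\,\cdot),B(n\,\cdot)\bigr).$$
On $F_n$, let $nt_j$ be the minimum of $n$ and the time at which the $j$th visit ends. By the FIFO rule, the functions $A,D,q,B$ associated with $Z^n$ satisfy
$$\begin{gathered}q_k\ge0,\qquad\int_0^1q_k\,(dt-dB_k)=0,\\ D_{i_j}(t_j)\le A_{i_j}(t_{j-1}),\qquad B_{i_j}(t_j)-B_{i_j}(t_{j-1})=t_j-t_{j-1},\end{gathered}\tag{4.1}$$
with $t_0=0$ and $t_m=1$.

Divide $[0,1]$ into $M$ equal intervals. Let $Y^n$ be the finite-dimensional vector formed by $Q(0)/n$ and the increments $\Delta_pX,\Delta_pB$ of $Z^n$ over these intervals. For $\alpha_k<\log(1/\rho_k)$ and $\theta_{klp}>0$, consider the linear form
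$$\Psi(Y)=\sum_k\alpha_kq_k(0)+\sum_{kl}\sum_{p=1}^M\bigl[\Delta_pX_{kl}\log\theta_{klp}-r_{kl}\Delta_pB_k(\theta_{klp}-1)\bigr].$$
The exponential martingale of the counting processes and the form of $\pi$ show that $\mathbb Ee^{n\Psi(Y^n)}$ is bounded in $n$. The choice $\alpha_k>0$, $\theta_{klp}=2$ gives exponential tightness. By (1.1), the supremum of all these forms is
$$J_M(Y)=\sum_kq_k(0)\log\frac1{\rho_k}+\sum_{kl}\sum_p\ell(\Delta_pX_{kl}|r_{kl}\Delta_pB_k).$$
Chebyshev's inequality and a finite covering of compact sets by half-spaces now give
$$\limsup_n n^{-1}\log\mathbb P[Y^n\in K]\le-\inf_KJ_M$$
for every closed set $K$.

Take for $K$ the closure of the set of values of $Y^n$ on $F_n$, $n\ge1$. There is then $Y_M\in K$ with $J_M(Y_M)\le\beta+1/M$. Let $\bar Z_M$ be the piecewise linear path with data $Y_M$. Let $Z_M$ be a path satisfying (4.1) whose data are within $1/M$ of $Y_M$ in $\ell^1$ norm.

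The slopes of the $B$ components of $\bar Z_M$ lie in $[0,1]$. Those of its $X$ components are uniformly integrable, by (1.1) and the bound on $J_M$. Along a subsequence, the initial vectors converge and the slopes converge weakly in $L^1$ to some $(x,b)$. By convexity and lower semicontinuity of $\ell$, the limit has cost at most $\beta$.

The paths $\bar Z_M$ converge uniformly. So do the paths $Z_M$, since their components are monotone and the limit is continuous. Along a further subsequence the times $t_j$ converge, and (4.1) passes to the limit. We obtain a scenario in which $R$ covers $[0,1]$. Hence $\gamma(R)\le\beta$.

### 4.2. *Regularization.*

Take a scenario of finite cost in which $R$ covers $[0,T]$. We first make the inequalities in (1.2) strict, by sending an extra mass $\varepsilon$ along the route.

Add $\varepsilon$ to $q_{i_1}(0)$. At each time $t_j$, $1\le j<m$, insert an interval of length $\varepsilon$ during which $x_{i_ji_{j+1}}=1$, all other flows vanish and $b\equiv1$. During the original $j$th stage the extra mass sits at $i_j$, where $b_{i_j}=1$ already. The result is therefore a scenario, and the added cost is $O(\varepsilon)$.

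Move $t_j$ to the point of the $j$th inserted interval at which the mass $\varepsilon(m-j)/m$ has been transferred. Then $A_{i_j}(t_{j-1})-D_{i_j}(t_j)$ increases by $\varepsilon/m$ for every $j$. Indeed, earlier passages of the extra mass through $i_j$ contribute equally to the two terms.

Next, replace $(q(0),x,b)$ by
$$\bigl((1-\eta)q(0),\ (1-\eta)x+\eta f,\ (1-\eta)b+\eta\bigr).$$
Since $f$ is balanced at every node, this multiplies $q$ by $1-\eta$ and again gives a scenario. For small $\eta$ the strict inequalities persist. By convexity, the cost increases by at most $O(\eta)$.

After rescaling, it is thus enough to treat scenarios of finite cost on $[0,1]$ such that
$$b_k\ge\eta,\qquad x_{kl}>0\text{ on every edge},\qquad D_{i_j}(t_j)<A_{i_j}(t_{j-1})\quad\forall j.\tag{4.2}$$

### 4.3. *Change of measure and proof of the lower bound.*

Put $\tilde r_{kl}=x_{kl}/b_k$. By (4.2), both $\tilde r_{kl}$ and $\ell(\tilde r_{kl}|r_{kl})$ are integrable.

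Let $\mathbb P_n$ be the law on $[0,n]$ of the network started with $\lfloor nq(0)\rfloor$ ordinary customers, where the tagged customer is last in line at $i_1$ and follows $R$. Define $\tilde{\mathbb P}_n$ by replacing $r_{kl}$ with $\tilde r_{kl}(t)$, at time $nt$, for the ordinary customers. The service rates of the tagged customer are unchanged.

Let $\chi^n_k(t)$ be the indicator that node $k$ serves an ordinary customer at time $nt$, with $\chi_0^n\equiv1$. Let $nX^n_{kl}(t)$ count the ordinary transitions up to that time.

LEMMA 4.1. *Under $\tilde{\mathbb P}_n$, the pair $(X^n,\int_0^\cdot\chi^n)$ converges to $(\int_0^\cdot x,\int_0^\cdot b)$, uniformly and in probability.*

PROOF. The martingale $X^n_{kl}-\int_0^\cdot\tilde r_{kl}\chi^n_k$ has variance $O(1/n)$. The integrals of $\chi^n$ are Lipschitz, and the total service time of the tagged customer has bounded mean. So the sequence is tight, and every limit point is almost surely a scenario $(q(0),\hat x,\hat b)$ with $\hat x_{kl}=\tilde r_{kl}\hat b_k$. It remains to show that $\hat b=b$ a.e.

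For $k\in\mathcal S$, put $\tilde\mu_k=\sum_l\tilde r_{kl}$, $\tilde p_{kl}=\tilde r_{kl}/\tilde\mu_k$ and $e_k=\tilde\mu_k(\hat b_k-b_k)$. The difference $\Delta=\hat q-q$ satisfies
$$\dot\Delta_l=\sum_{k\in\mathcal S}e_k\tilde p_{kl}-e_l.$$
Almost everywhere, $\Delta_k>0$ implies $\hat b_k=1$ and so $e_k\ge0$. Likewise $\Delta_k<0$ implies $e_k\le0$.

Let $\sigma_k$ be the sign of $\Delta_k$ when $\Delta_k\ne0$, and the sign of $e_k$ otherwise. Since $\dot\Delta_k=0$ a.e. on $\{\Delta_k=0\}$,
$$\frac d{dt}\sum_l|\Delta_l|=\sum_l\sigma_l\dot\Delta_l\le\sum_{k,l\in\mathcal S}|e_k|\tilde p_{kl}-\sum_l|e_l|\le0.$$
Hence $\Delta\equiv0$ and $e=e\tilde P$ a.e. The probabilities $\tilde p_{kl}$ have the same support as the $p_{kl}$, exits included. So $\tilde P$ has spectral radius less than one, and $e=0$. □

By (4.2) and Lemma 4.1, with $\tilde{\mathbb P}_n$-probability tending to one, the ordinary counts satisfy $D^n_{i_j}(t_j)<A^n_{i_j}(t_{j-1})$ for all $j$. On this event, suppose that the tagged customer begins its $j$th visit no earlier than $nt_{j-1}$. All the visits counted by $A^n_{i_j}(t_{j-1})$ are then ahead of it, and one of them is unfinished at time $nt_j$. Induction on $j$ gives $S_R>n$.

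By Girsanov's formula and Lemma 4.1, the relative entropy $\mathcal H_n$ of $\tilde{\mathbb P}_n$ with respect to $\mathbb P_n$ satisfies
$$\frac{\mathcal H_n}n=\tilde{\mathbb E}_n\int_0^1\sum_{kl}\chi^n_k\,\ell(\tilde r_{kl}|r_{kl})\longrightarrow\int_0^1\sum_{kl}b_k\,\ell(\tilde r_{kl}|r_{kl})=\int_0^1L.$$
Apply the entropy inequality $\log\mathbb P_n[F]\ge-(\mathcal H_n+\log2)/\tilde{\mathbb P}_n[F]$ to $F=\{S_R>n\}$, and multiply by $\pi(\lfloor nq(0)\rfloor)$. This gives
$$\liminf_n n^{-1}\log\mathbb P[S_R>n]\ge-J,$$
which completes the proof of Theorem 1.2. □

## 5. The worst feedforward networks.

In the networks of Theorem 1.3 we have $G_{kk}=1$, $\lambda_k\le\lambda$ and $\mu_k\ge\mu$. The lower bound therefore follows from (1.5).

The upper bound rests on two observations. First, a very large flow, spread over many parallel nodes, can delay a customer at almost no cost. Second, a backlog that moves from one node to a later one raises the flow between them, and it can be reused further downstream. By nesting this device, a flow $\mu$ is raised locally to any level at almost no cost.

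### 5.1. *Cells.*

A *cell* is a feedforward system of nodes with service rates at least $\mu$, together with an entrance distribution. Each node $k$ is visited with a probability $\phi_k>0$. The *list* of the cell consists of all its nodes in increasing order.

DEFINITION 5.1. Let $d>0$ and $0<\delta<1/2$. A cell has *type* $(d,\delta,C)$ if $d\phi_k\le\mu_k$ for every $k$, and if it has a scenario on $[0,1]$ such that:

(i) fluid enters at the constant rate $d$, split according to the entrance distribution;

(ii) the cell is empty at times $0$ and $1$, and its total output rate is always at least $(1-\delta)d$;

(iii) its list covers $[\delta,1-\delta]$;

(iv) the total cost of the edges leaving its nodes is at most $C$.

Such a cell, when empty, can transmit any input rate $d''\le d$ at no cost, with $b_k=d''\phi_k/\mu_k$. We then call it *passive*, and use the same word for a single node.

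Let $\Phi(d)$ be the infimum of the numbers $C$ such that cells of type $(d,\delta,C)$ exist for every $\delta\in(0,1/2)$.

LEMMA 5.2. *Let $0<\delta<1/4$ and $M=2\lceil4\delta^{-1}\log(1/\delta)\rceil$. There is a cell of type $(M\mu,\delta,M\mu\delta^2)$.*

PROOF. Take $M$ parallel nodes of rate $\mu$, with the uniform entrance distribution. Each receives the flow $\mu$. Let it serve at rate $(1-\delta)\mu$ on $[0,1/2]$ and at rate $(1+\delta)\mu$ on $[1/2,1]$, with $b\equiv1$. The cost is at most $\mu\delta^2$ per node, and only (iii) needs an argument.

Each node holds $\delta\mu\min(t,1-t)$ at time $t$ and serves at a rate below $2\mu$. It therefore covers
$$\bigl[t,\ t+\tfrac\delta2\min(t,1-t)\bigr].$$
Start from $t=\delta$. As long as $t\le1/2$, each node multiplies $t$ by $1+\delta/2\ge e^{\delta/4}$. Afterwards, each node multiplies $1-t$ by $1-\delta/2\le e^{-\delta/4}$. Thus $M/2$ nodes suffice to reach $1/2$, and $M/2$ more suffice to reach $1-\delta$. □

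### 5.2. *Raising the flow.*

LEMMA 5.3. *Suppose that there is a cell of type $(d',\delta',C)$ with $d'\ge\mu$. If $0<d\le(1-4\delta')d'$, then*
$$\Phi(d)\le C+\ell(d|d').$$

PROOF. Fix $\delta\in(0,1/2)$. Connect in series
$$H_0,\ \mathcal C_1,\ H_1,\ \dots,\ \mathcal C_n,\ H_n,$$
where the $\mathcal C_j$ are copies of the given cell and the $H_j$ are single nodes of rate $d'$. This is a cell with entrance $H_0$. Since $d<d'$, it satisfies $d\phi_k\le\mu_k$.

Feed it at rate $d$ on $[-\tau,n+1]$, where $\tau=(d'-d)/(\delta d)$. In each of the following phases, the components not mentioned are passive.

- On $[-\tau,0]$, node $H_0$ is busy and serves at rate $(1-\delta)d$. It accumulates the mass $d'-d$, at a cost independent of $n$.
- On $[j-1,j]$, for $1\le j\le n$, node $H_{j-1}$ receives the flow $d$ and serves at its nominal rate $d'$. It empties at time $j$, at no cost. The cell $\mathcal C_j$ runs its scenario, at cost at most $C$. Node $H_j$ is busy and serves at rate $d$, at cost $\ell(d|d')$. Its inflow is at least $(1-\delta')d'>d$ and has integral $d'$, so its content increases from $0$ to $d'-d$.
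- On $[n,n+1]$, node $H_n$ serves at rate $d'$ and empties, at no cost.

The new cell starts and ends empty, and its output rate is always at least $(1-\delta)d$. The total cost is at most $n[C+\ell(d|d')]+O(1)$.

The list of $\mathcal C_j$ covers $[j-1+\delta',j-\delta']$. Since $\delta'<1/4$, the content of $H_j$ at time $j-\delta'$ is at least
$$(1-\delta')\bigl[(1-\delta')d'-d\bigr]\ge\tfrac34\cdot3\delta'd'>2\delta'd'.$$
As $H_j$ is busy on $[j-1,j+1]$ and serves at a rate at most $d'$, it covers $[j-\delta',j+\delta']$. By concatenation, the whole list covers $[\delta',n-\delta']$.

Now rescale $[-\tau,n+1]$ to $[0,1]$. For every $C'>C+\ell(d|d')$, the new cell has type $(d,\delta,C')$ when $n$ is large enough. □

PROPOSITION 5.4. *We have $\Phi(\mu)=0$, and $\Phi(d)\le\ell(d|\mu)$ for $0<d<\mu$.*

PROOF. In the definition of $\Phi(d')$ the tolerance $\delta'$ is arbitrary. Lemma 5.3 therefore gives
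$$\Phi(d)\le\Phi(d')+\ell(d|d')\qquad\text{for }0<d<d',\ d'\ge\mu.\tag{5.1}$$
Let $F>\mu$, and apply (5.1) along a division of $[\mu,F]$ into $k$ equal steps. The added costs total at most $(F-\mu)^2/(k\mu)$. Letting $k\to\infty$ gives $\Phi(\mu)\le\Phi(F)$.

Take $\delta$ small, $M$ as in Lemma 5.2 and $F=(1-4\delta)M\mu>\mu$. Lemmas 5.2 and 5.3 give
$$\Phi(\mu)\le\Phi(F)\le M\mu\delta^2+\ell(F|M\mu)\le17M\mu\delta^2=O(\delta\log(1/\delta)).$$
Hence $\Phi(\mu)=0$. The second assertion follows from (5.1). □

PROOF OF THEOREM 1.3. Let $d=\sqrt{\lambda\mu}$ and $0<\delta<1/2$. By Proposition 5.4, there is a cell of type $(d,\delta,\ell(d|\mu)+\delta)$. Feed it with a Poisson stream of rate $\lambda$. The external edges add $\ell(d|\lambda)$ to the cost, and
$$\ell(d|\lambda)+\ell(d|\mu)=(\sqrt\mu-\sqrt\lambda)^2.$$
Turn the list of the cell into a route $R$ by Remark 3.4, at an extra cost of at most $\delta$. The resulting network belongs to the class considered in the theorem. By Lemma 3.3,
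$$\gamma(R)\le\frac{(\sqrt\mu-\sqrt\lambda)^2+2\delta}{1-2\delta}.$$
Let $\delta\to0$. □

## 6. Networks with equal loads.

We prove Theorem 1.4. Put $c=(\alpha+1)/2$, so that $1<c<\alpha$ and $\alpha c=1/\rho$. A direct computation gives
$$\mu_i-\alpha\lambda_i=\frac\alpha{\alpha+2}\,g_i.\tag{6.1}$$

### 6.1. *The lower bound.*

For the stage at node $i$, take
$$(w_k,z_k)=\begin{cases}(\alpha,c),&k<i,\\(c,c),&k=i,\\(c,\alpha),&k>i.\end{cases}$$
The fluid ahead of the tagged customer and the fluid at nodes $k>i$ have weight $\alpha$. All other fluid has weight $c$. Since the route is increasing, conditions (i)–(iii) of Corollary 3.2 hold.

Write $e=c-1$, so that $\alpha-1=2e$. Consider the sum in (3.1) for an increasing sequence $k_1,\dots,k_\nu$. If the sequence contains $i$, the terms before $i$ vanish and the others telescope to $e^2$. If it does not, the sum is $2e^2$ when the sequence is nonempty and lies on one side of $i$, and $0$ otherwise.

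Customers who visit $i$ arrive at rate $\lambda_i$. Thus $\mathcal E_\Lambda\ge\lambda_ie^2$ for every $\Lambda\ni i$, and
$$\Gamma_i\ge\mu_i-\lambda_ic^2+\lambda_i(c-1)^2=\mu_i-\alpha\lambda_i.$$
Corollary 3.2 and (6.1) give the stated bound.

### 6.2. *Optimality.*

Fix an integer $K\ge2$, and choose $\alpha>1$ such that
$$(K-1)(\alpha^2-c)=c.\tag{6.2}$$
The function $\alpha^2/c$ increases from $1$ to infinity. So a solution exists, and it tends to $1$ as $K\to\infty$. The load $\rho=1/(\alpha c)$ then tends to $1$ as well.

Take $K$ disjoint lines of $n$ nodes in series, each with arrival rate $1$ and service rates $\mu=\alpha c$. List the first nodes of lines $1,\dots,K$, then their second nodes, and so on. Each of the $nK$ stages will last one time unit.

Each line carries a backlog $c$, initially at its first node. All its edges carry the flow $c$, with one exception. During the $K-1$ time units that follow the stage at a node, the edge to the next node of the same line, if there is one, carries the flow $\alpha^2$. By (6.2), the whole backlog has moved to that next node when its stage begins. This node holds $c$ and serves at rate $c$, so it covers its stage. Empty nodes are passive.

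Over one period of length $K$, the cost of a line is
$$K\bigl[\ell(c|1)+\ell(c|\mu)\bigr]+(K-1)\,\ell(\alpha^2|\mu).$$
Here
$$\ell(c|1)+\ell(c|\mu)=-c\log\frac\alpha c+(\mu-\alpha),\qquad\ell(\alpha^2|\mu)=\alpha^2\log\frac\alpha c-(\mu-\alpha).$$
The logarithms cancel by (6.2), which leaves $\mu-\alpha$ per line and per period. For fixed $K$, the total cost is therefore $nK(\mu-\alpha)+O(1)$, and the duration is $nK$.

Add rare edges as in Remark 3.4, and reset $\mu_k=\lambda_k/\rho$ so that the loads remain equal. Let $\theta\to0$ and then $n\to\infty$. By (6.1) and the lower bound, $\gamma(R)/g(R)$ tends to $\alpha/(\alpha+2)$. □

## 7. The three-node network.

We prove Theorem 2.1. For $0<s\le g$, formula (2.1) can be written
$$h(s)=\kappa\xi\zeta-\xi(g_1-s)-\zeta(g_3-s)=\xi\zeta\,[\kappa-\varphi(s)],\tag{7.1}$$
where
$$\varphi(s)=\frac{(g_1-s)(\mu_3-s)+(g_3-s)(\mu_1-s)}s$$
is decreasing. Hence $h$ is strictly increasing once it is positive.

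A solution of (2.2) in $(0,g)$ has $h(s)>0$. There is thus at most one, and there is one exactly when $g+h(g)>g_2$. From now on, $s$ is the value announced in the theorem. In both cases $s\le g$ and $s+h(s)\le g_2$. Put
$$\alpha=1+\xi=\frac{\mu_1}{\mu_1-s}\le\frac1{\rho_1},\qquad\beta=1+\zeta=\frac{\mu_3}{\mu_3-s}\le\frac1{\rho_3}.$$

### 7.1. *The lower bound.*

Use the following admissible pairs.

| Stage | $w$ | $z$ | Weight of the fluid ahead |
|---|---|---|---|
| 1 | $(1,\,1,\,1)$ | $(1/(\rho_1\alpha),\,1/\rho_2,\,1/\rho_3)$ | $1/\rho_1$ |
| 2 | $(\alpha,\,1,\,1/(\rho_3\beta))$ | $(1/(\rho_1\alpha),\,1,\,\beta)$ | $1/\rho_2$ |
| 3 | $(1/\rho_1,\,1/\rho_2,\,1/(\rho_3\beta))$ | $(1,\,1,\,1)$ | $\beta$ |

Conditions (i)–(iii) of Corollary 3.2 hold. In stages 1 and 3 the form $\mathcal E_\Lambda$ vanishes, so $\Gamma_1=\mu_1-\mu_1/\alpha=s$ and $\Gamma_3=\mu_3-\mu_3/\beta=s$. In stage 2, for $\Lambda\ni2$,
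$$\mathcal E_\Lambda=\xi(g_1-s)\mathbf 1_{\{1\in\Lambda\}}+\zeta(g_3-s)\mathbf 1_{\{3\in\Lambda\}}-\kappa\xi\zeta\,\mathbf 1_{\{1,3\in\Lambda\}}\ge\min(0,-h(s)).$$
Thus $\Gamma_2\ge\min(g_2,g_2-h(s))\ge s$, and $\gamma(R)\ge s$. If $s=g$, equality follows from (1.5).

### 7.2. *An optimal scenario.*

Assume that $s<g$, so that $h(s)=g_2-s>0$. By (7.1), $\kappa\zeta>g_1-s$ and $\kappa\xi>g_3-s$. The following three numbers are therefore positive:
$$d_1=\alpha(\lambda_1+\kappa\zeta)-\frac{\mu_1}\alpha,\qquad d_2=\lambda_2(1+p_{23}\zeta),\qquad d_3=\beta(\lambda_3+\kappa\xi)-\frac{\mu_3}\beta.$$

*Stage 1* has length $t_1=\alpha d_1/\mu_1$. Take $x_{kl}=f_{kl}v_l$, with $v_0=v_3=1$ and $v_1=1/(\rho_1\alpha)$. Let $v_2=1/\rho_2$ during the last $\min(t_1,d_2/g_2)$ time units, and $v_2=1$ before. Take $b=(1,\rho_2v_2,\rho_3)$. Let $q_1(0)$ be the total output of node 1 during the stage, and set $q_2(0)=(d_2-g_2t_1)^+$ and $q_3(0)=0$. The stage ends with $q=(d_1,d_2,0)$ and no fluid ahead.

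*Stage 2* has length $1$. Take $b\equiv1$ and $x_{kl}=f_{kl}w_kz_l$, with $(w,z)$ from the second row of the table and $w_0=z_0=1$. Node 1 drains at rate $d_1$, node 2 serves at rate $d_2$, and node 3 fills at rate $d_3$. The stage ends with $q_1=0$, $q_3=d_3$ and no fluid ahead.

*Stage 3* has length $\beta d_3/\mu_3$. Node 3 is busy and serves at rate $\mu_3/\beta$. On the other edges $x_{kl}=r_{kl}b_k$. Here $b_1=\rho_1$, while $b_2=1$ until node 2 empties and $b_2=\rho_2$ afterwards. The stage ends with no fluid ahead.

In each stage, the flows have the form $x_{kl}=r_{kl}b_kv_l/v'_k$ used in the proof of Lemma 3.1, for a vector $v$ that agrees with $z$ on the nonempty nodes. So (1.1) is attained, and
$$L=\dot U_j+\sum_{kl}(r_{kl}b_k-x_{kl}).$$
In the three stages, the last sum equals $\mu_1-\mu_1/\alpha$, $g_2-h(s)$ and $\mu_3-\mu_3/\beta$, respectively. All three are equal to $s$.

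Finally, $U_1(0)$ is the initial term of $J$. The states reached at the ends of the stages give $U_1(t_1)=U_2(t_1)$, $U_2(t_2)=U_3(t_2)$ and $U_3(T)=0$. Hence $J=sT$, and $\gamma(R)=s$. □

## REFERENCES

ATAR, R. and DUPUIS, P. (1999). Large deviations and queueing networks: Methods for rate function identification. *Stochastic Process. Appl.* **84** 255–296.

BERTSIMAS, D., PASCHALIDIS, I. C. and TSITSIKLIS, J. N. (1998). On the large deviations behavior of acyclic networks of G/G/1 queues. *Ann. Appl. Probab.* **8** 1027–1069.

BOXMA, O. J. and DADUNA, H. (1989). Sojourn times in queueing networks. Report BS-R8916, CWI, Amsterdam.

DELCOIGNE, F. and DE LA FORTELLE, A. (2004). Large deviations problems for star networks: The min policy. *Ann. Appl. Probab.* **14** 1006–1028.

FAYOLLE, G., IASNOGORODSKI, R. and MITRANI, I. (1983). The distribution of sojourn times in a queueing network with overtaking: Reduction to a boundary problem. In *Performance '83*. North-Holland, Amsterdam.

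GANESH, A. J. (1998). Large deviations of the sojourn time for queues in series. *Ann. Oper. Res.* **79** 3–26.

IGNATIOUK-ROBERT, I. (2000). Large deviations of Jackson networks. *Ann. Appl. Probab.* **10** 962–1001.

IGNATIOUK-ROBERT, I. and TIBI, D. (2012). Explicit Lyapunov functions and estimates of the essential spectral radius for Jackson networks. arXiv:1206.3066.

KELLY, F. P. (1979). *Reversibility and Stochastic Networks*. Wiley, Chichester.

KIESSLER, P. C., MELAMED, B., YADIN, M. and FOLEY, R. D. (1988). Analysis of a three node queueing network. *Queueing Systems* **3** 53–72.

KNESSL, C. and MORRISON, J. A. (1991). Heavy-traffic analysis of the sojourn time in a three node Jackson network with overtaking. *Queueing Systems* **8** 165–182.

LELARGE, M. (2007). Tail asymptotics for monotone-separable networks. *J. Appl. Probab.* **44** 306–320.

MELAMED, B. (1982). Sojourn times in queueing networks. *Math. Oper. Res.* **7** 223–244.

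PUHALSKII, A. A. (2025). On large queue lengths in generalised Jackson networks. arXiv:2512.19098.

PUHALSKII, A. A. (2026). Large deviations, optimal trajectories and conservation of momenta in generalised Jackson networks. arXiv:2611.12283.

SIMON, B. and FOLEY, R. D. (1979). Some results on sojourn times in acyclic Jackson networks. *Management Sci.* **25** 1027–1034.

TAKÁCS, L. (1963). A single-server queue with feedback. *Bell System Tech. J.* **42** 505–519.

WALRAND, J. and VARAIYA, P. (1980). Sojourn times and the overtaking condition in Jacksonian networks. *Adv. in Appl. Probab.* **12** 1000–1018.
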